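\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\real}{\Re{\rm e}}
\newcommand{\imag}{\Im{\rm m}}

\begin{document}

\title{Exact upper limits on the heavy Higgs masses from the oblique parameters\\
in the general two-Higgs-doublet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive $T$ parameter prevents the heavy Higgs bosons of the two-Higgs-doublet model (2HDM) from decoupling. The resulting mass limits have been estimated by parameter scans. We determine them exactly for the most general CP-violating potential, using tree-level unitarity, boundedness from below, and the one-loop $S$ and $T$ parameters. Let $\Lambda\in[4\pi,16\pi]$ be the limit on the scattering eigenvalues. For every $0\leq\kappa\leq1$ and every value of the heaviest mass above $\sqrt\Lambda\,v$, we obtain the maximum of $T-\kappa S$ in closed form. For each ordering of $M_{H^\pm}$ and $M_{H_2}$ it is reached by a unique potential. This potential is aligned and CP conserving, with $|Z_4|=\Lambda(1+y)^2/(2+3y)$ and $y=M_{H_1}/(\sqrt\Lambda\,v)$. Optimal limits on the heaviest and the lightest new states follow, and they scale as $T^{-1/2}$. For the CDF-based electroweak fit and $\Lambda=4\pi$, the limit on the heaviest state is $1.25$ TeV if $M_{H^\pm}\geq M_{H_2}$ and $1.23$ TeV otherwise. The scan estimates for the same inputs, $1.1$ TeV and $0.9$ TeV, are therefore not upper limits.
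\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The $W$ mass published by the CDF collaboration in 2022~\cite{CDF} drew attention to the question of how heavy new particles can be if they are to shift the oblique parameters~\cite{PT}. An electroweak fit that includes this measurement and sets $U=0$ gives~\cite{Lu}
\begin{equation}
\label{eq:CDF}
(\widehat S_0,\sigma_S)=(0.15,0.08)\,,\qquad
(\widehat T_0,\sigma_T)=(0.27,0.06)\,,\qquad \rho_{ST}=0.93\,.
\end{equation}
The CMS measurement~\cite{CMS} did not confirm the anomaly. The present average without CDF, $80.3625\pm0.0077$ GeV, agrees with the Standard Model (SM) value $80.3558\pm0.0061$ GeV~\cite{Gfitter}. The question applies equally to any smaller deviation found in the future, and we treat Eq.~(\ref{eq:CDF}) as a benchmark.

In the 2HDM, a nonzero $T$ needs a mass splitting, while unitarity limits the differences of squared masses. Kanemura {\it et al.}\ used electroweak data in this way to bound the heavy masses before the Higgs discovery~\cite{KOTT}. For the fit (\ref{eq:CDF}), Heo, Jung and Lee estimated a limit of about $1$ TeV in the CP-conserving model and traced it to the coupling $Z_4$~\cite{HJL}. Lee {\it et al.}\ found about $1.1$ TeV in the softly broken $\mathbb Z_2$ models, with further collider and renormalization-group constraints~\cite{LCKLS}.

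The work closest to ours is that of Jung, Heo and Lee~\cite{JHL}, who scanned the general CP-violating potential. They identified two hierarchies, $M_{H_2}<M_{H_3}<M_{H^\pm}$ ({\bf 23C}) and $M_{H^\pm}<M_{H_2}<M_{H_3}$ ({\bf C23}). For $M=(M_{H_2}+M_{H^\pm})/2$ they reported limits of $1050$ GeV and $850$ GeV, respectively, and for other central values they proposed the empirical rule
\begin{equation}
\label{eq:empirical}
M\lesssim\left(240/\widehat T_0+140\right)\,{\rm GeV}\,.
\end{equation}
A scan, however, shows only that certain masses are allowed. It cannot exclude heavier ones.

Here we solve the underlying optimization problem. We prove an upper bound on $T-\kappa S$ at fixed heavy mass and exhibit the potential that attains it. The proof assumes neither alignment nor CP conservation, and it makes no expansion in inverse masses. It gives optimal mass limits, which replace the estimates of Ref.~\cite{JHL} and the rule (\ref{eq:empirical}). To our knowledge, no exact result of this kind was available.

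Section~\ref{sec:framework} fixes the notation and introduces the extremal potentials. Section~\ref{sec:constraints} turns the constraints into a few exact relations. The bound is stated and proved in Section~\ref{sec:analysis}. Section~\ref{sec:discussion} derives the mass limits, and Section~\ref{sec:conclusions} collects the results.

\section{Framework}
\label{sec:framework}

We work in the Higgs basis, where $\langle{\cal H}_1^0\rangle=v/\sqrt2$ and $\langle{\cal H}_2\rangle=0$ with $v=246.22$ GeV. In the normalization of Ref.~\cite{JHL},
\begin{align}
V={}&Y_1|{\cal H}_1|^2+Y_2|{\cal H}_2|^2+Z_1|{\cal H}_1|^4+Z_2|{\cal H}_2|^4
+Z_3|{\cal H}_1|^2|{\cal H}_2|^2+Z_4|{\cal H}_1^\dagger{\cal H}_2|^2\nonumber\\
&+\left[\left(Y_3+Z_5\,{\cal H}_1^\dagger{\cal H}_2+Z_6|{\cal H}_1|^2+Z_7|{\cal H}_2|^2\right)
{\cal H}_1^\dagger{\cal H}_2+{\rm h.c.}\right].
\end{align}
The neutral states are ordered as $M_{H_1}\leq M_{H_2}\leq M_{H_3}$, and $H_1$ is the observed boson.

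Let $\Lambda$ be the limit imposed on the moduli of the high-energy scattering eigenvalues. Ref.~\cite{JHL} follows Ref.~\cite{JL}, where $\Lambda=4\pi$. The conditions $|\real\,a_0|\leq1/2$ and $|a_0|\leq1$ correspond to $8\pi$ and $16\pi$. We allow any $\Lambda\in[4\pi,16\pi]$ and define dimensionless couplings and {\it squared} masses by
\begin{equation}
\lambda_{1,2,5}=\frac{2Z_{1,2,5}}{\Lambda}\,,\qquad
\lambda_{3,4,6,7}=\frac{Z_{3,4,6,7}}{\Lambda}\,,\qquad
m_i=\frac{M_{H_i}^2}{\Lambda v^2}\,,\qquad c=\frac{M_{H^\pm}^2}{\Lambda v^2}\,.
\end{equation}
We also set
\begin{equation}
\label{eq:xd}
y=\sqrt{m_1}\,,\qquad x(y)=\frac{(1+y)^2}{2+3y}\,,\qquad d=\frac{x(y)}2\,,
\end{equation}
and write $x$ for $x(y)$. For $M_{H_1}$ between $124$ and $126$ GeV,
\begin{equation}
\label{eq:range}
0.07\leq y\leq0.145\,,\qquad 1/4<d<0.27\,.
\end{equation}

A rephasing of ${\cal H}_2$ makes $\lambda_5$ real and non-negative, while $\lambda_6$ and $\lambda_7$ stay complex. The neutral mass matrix is then
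\begin{equation}
{\cal M}=\begin{pmatrix}\lambda_1&w^T\\ w&c+B\end{pmatrix},\qquad
w=\begin{pmatrix}\real\lambda_6\\-\imag\lambda_6\end{pmatrix},\qquad
B={\rm diag}(b_+,b_-)\,,\qquad b_\pm=\frac{\lambda_4\pm\lambda_5}2\,.
\end{equation}
The squared first components of its normalized eigenvectors are the couplings $p_i=g_{H_iVV}^2$, with $\sum_ip_i=1$. We measure the misalignment by
\begin{equation}
\epsilon_i=p_i(m_i-m_1)\geq0\,,\qquad \epsilon=\epsilon_2+\epsilon_3=\lambda_1-y^2\,.
\end{equation}
The $(1,1)$ element of $({\cal M}-m_1)^2$ gives $\epsilon^2+|\lambda_6|^2=\sum_ip_i(m_i-m_1)^2\geq\epsilon(m_2-m_1)$, that is,
\begin{equation}
\label{eq:l6}
|\lambda_6|^2\geq\epsilon\,(m_2-\lambda_1)\,.
\end{equation}
Eigenvalue interlacing gives $m_2\geq c+b_-$ and $m_3\geq c+b_+$. Together with the trace of ${\cal M}$, we have
\begin{equation}
\label{eq:interlace}
m_2+m_3=2c+\lambda_4+\epsilon\,,\qquad c+b_-\leq m_2\leq m_3\leq c+b_++\epsilon\,.
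\end{equation}

Two families of potentials, labeled by $n\geq1$, will turn out to be extremal. Up to a constant they are
\begin{equation}
\label{eq:P}
{\bf P}_\pm(n):\qquad
\frac V\Lambda=\frac12\left[y\left(|{\cal H}_1|^2-\frac{v^2}2\right)-\frac{1+2y}{2+3y}\,|{\cal H}_2|^2\right]^2
+x\,Q_\pm+(n-d)\,v^2|{\cal H}_2|^2\,,
\end{equation}
where $Q_+=|{\cal H}_1^\dagger{\cal H}_2|^2$ and $Q_-=|{\cal H}_1|^2|{\cal H}_2|^2-Q_+$. Every term is non-negative, so the potentials are bounded from below and the electroweak vacuum is their global minimum. With $s=y(1+2y)/(2+3y)=2x-1$, they have
\begin{gather}
\lambda_1=y^2\,,\qquad\lambda_2=s^2/y^2\,,\qquad\lambda_5=\lambda_6=\lambda_7=0\,,\nonumber\\
\label{eq:Pcouplings}
\begin{array}{lllll}
{\bf P}_-:\quad&\lambda_3=x-s\,,\quad&\lambda_4=-x\,,\quad&m_2=m_3=n-d\,,\quad&c=n\,;\\[1mm]
{\bf P}_+:&\lambda_3=-s\,,&\lambda_4=x\,,&m_2=m_3=n\,,&c=n-d\,.
\end{array}
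\end{gather}

\section{Constraints}
\label{sec:constraints}

We begin with perturbative unitarity (UNIT). The scattering matrices of the general 2HDM are given in Refs.~\cite{GI,KY,JL}. In our units all their eigenvalues must lie in $[-1,1]$. The upper bound uses only two channels:
\begin{equation}
\label{eq:unit}
|\lambda_3-\lambda_4|\leq1\,,\qquad -1\leq X\leq1\,,\qquad
X=\begin{pmatrix}
3\lambda_1&2\lambda_3+\lambda_4&3\sqrt2\,w^T\\
2\lambda_3+\lambda_4&3\lambda_2&3\sqrt2\,w'^T\\
3\sqrt2\,w&3\sqrt2\,w'&\lambda_3-\lambda_4+6B
\end{pmatrix}.
\end{equation}
Here $w'=(\real\lambda_7,-\imag\lambda_7)^T$, and $X$ is the $4\times4$ matrix of the gauge-singlet channel. It is Eq.~(41b) of Ref.~\cite{JL} after an orthogonal change of basis.

The potentials ${\bf P}_\pm$ satisfy UNIT in all channels. For $\lambda_{5,6,7}=0$, the complete list of eigenvalues consists of $\lambda_1$, $\lambda_2$, $\lambda_3$, $\lambda_3\pm\lambda_4$, $\lambda_3+2\lambda_4$ and the eigenvalues of
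\begin{equation}
\begin{pmatrix}\lambda_1&\lambda_4\\\lambda_4&\lambda_2\end{pmatrix},\qquad
\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4\\2\lambda_3+\lambda_4&3\lambda_2\end{pmatrix}.
\end{equation}
For both signs, the four combinations of $\lambda_3$ and $\lambda_4$ take the values $-s$, $x-s$, $-x-s$ and $1$. We have $\lambda_1<\lambda_2<0.29$, $x<0.54$ and $s<0.08$. These values are therefore allowed, and the first matrix has norm below $1$. In the second matrix $2\lambda_3+\lambda_4=(1-3y^2)/(2+3y)$. Hence $(1,2+3y)^T$ is an eigenvector with eigenvalue $1$, and the other eigenvalue is $3\lambda_1+3\lambda_2-1\in(-1,0)$.

Next we combine UNIT with boundedness from below (BFB), which requires the quartic part of $V$ to be non-negative. For a free parameter $q>0$, let $u=1/(2+3q)$ and $r=(1+2q)u/q$, and define
\begin{gather}
\beta_+=\tfrac12(r\lambda_1+\lambda_2/r)+\lambda_3\,,\qquad \beta_-=\beta_++\lambda_4\,,\qquad
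\eta_+=1-\lambda_3-2\lambda_4\,,\qquad\eta_-=1-\lambda_3+\lambda_4\,,\nonumber\\
\nu=1+u^2-3u^2\lambda_1-3\lambda_2-2u(2\lambda_3+\lambda_4)\,.
\end{gather}
For either sign they obey the identity
\begin{equation}
\label{eq:identity}
\pm\lambda_4+qr\,\beta_\pm+q\left(r-\frac{2u}3\right)\eta_\pm+\frac q6\,\nu
=x(q)+\frac{x'(q)}{2q}\,(\lambda_1-q^2)\,.
\end{equation}
Indeed, $\lambda_2$ and $\lambda_3$ cancel on the left, and $\lambda_4$ cancels because $q(2r-u)=1$. The coefficient of $\lambda_1$ is $q(r^2-u^2)/2=x'(q)/2q$. The constant is fixed by inserting the couplings (\ref{eq:Pcouplings}) with $y$ replaced by $q$, for which $\beta_\pm=\eta_\pm=\nu=0$. The coefficients satisfy
\begin{equation}
\label{eq:coeff}
qr=\frac{1+2q}{2+3q}>\frac12\,,\qquad
q\left(r-\frac{2u}3\right)=\frac{3+4q}{6+9q}\,,\qquad
x'(q)=\frac{(1+q)(1+3q)}{(2+3q)^2}<\frac13\,.
\end{equation}

The five quantities $\beta_\pm$, $\eta_\pm$ and $\nu$ are non-negative at every allowed point. For $\eta_-$ this is part of Eq.~(\ref{eq:unit}), and $\nu$ is the quadratic form of $1-X$ on $(u,1,0,0)$. The quantity $\Lambda\beta_+$ is the quartic potential at $|{\cal H}_1|^2=\sqrt r$, $|{\cal H}_2|^2=1/\sqrt r$ and ${\cal H}_1^\dagger{\cal H}_2=0$. The remaining two obey the stronger inequalities
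\begin{align}
\label{eq:eta}
\eta_+&\geq3\lambda_5\,,&(1-3\lambda_1)\,\eta_+&\geq9|\lambda_6|^2\,,\\
\label{eq:beta}
\beta_-&\geq\lambda_5\,,&\lambda_1\,\beta_-&\geq|\lambda_6|^2\,.
\end{align}
We derive them from principal minors and from the positivity of a quartic polynomial, two tools applied to the general 2HDM in Ref.~\cite{Bahl}.

The last two diagonal elements of $1-X$ are $\eta_+\mp3\lambda_5$, which gives the first part of Eq.~(\ref{eq:eta}). Their $2\times2$ minors with the first row give $(1-3\lambda_1)(\eta_+\mp3\lambda_5)\geq18w_{1,2}^2$. The sum of these is the second part.

For Eq.~(\ref{eq:beta}), take ${\cal H}_2=t\,e^{i\theta}{\cal H}_1$ with $t$ real. BFB requires
\begin{equation}
\label{eq:poly}
\tfrac12\lambda_1+2\real(\lambda_6e^{i\theta})\,t+(\lambda_3+\lambda_4+\lambda_5\cos2\theta)\,t^2
+2\real(\lambda_7e^{i\theta})\,t^3+\tfrac12\lambda_2\,t^4\geq0\,.
\end{equation}
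A non-negative polynomial in one real variable is a sum of squares. This one therefore equals $|k_0+k_1t+k_2t^2|^2$ for some real vectors $k_j$. Its $t^2$ coefficient is $|k_1|^2+2k_0\cdot k_2$. The Cauchy--Schwarz inequality gives $2k_0\cdot k_2\geq-\sqrt{\lambda_1\lambda_2}$ and $|k_1|^2\geq2[\real(\lambda_6e^{i\theta})]^2/\lambda_1$. Since $(r\lambda_1+\lambda_2/r)/2\geq\sqrt{\lambda_1\lambda_2}$, we obtain
\begin{equation}
\beta_-+\lambda_5\cos2\theta\geq2\left[\real(\lambda_6e^{i\theta})\right]^2/\lambda_1\,.
\end{equation}
The choice $\theta=\pi/2$ and the average over $\theta$ give the two parts of Eq.~(\ref{eq:beta}).

We turn to the electroweak constraint. We use the one-loop results of Refs.~\cite{Grimus,HO}, with $M_{H_1}$ as the SM reference mass. As in Refs.~\cite{PT,JHL}, $S$ is defined by the slopes of the self-energies at zero momentum. Then
\begin{gather}
T=\frac{\Lambda}{16\pi^2\alpha}\,(\tau+\tau_g)\,,\qquad S=\frac1{4\pi}\,(\sigma+\sigma_g)\,,\nonumber\\
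\label{eq:ST}
\tau=\sum_ip_i\left[F(m_j,c)+F(m_k,c)-F(m_j,m_k)\right],\qquad
\sigma=\sum_ip_i\,G(m_j,m_k)-G(c,c)\,,
\end{gather}
where $\{i,j,k\}=\{1,2,3\}$ and
\begin{align}
\label{eq:F}
F(a,b)&=\frac{a+b}2-\frac{ab}{a-b}\ln\frac ab
=\frac12\int_0^\infty dt\left(\frac t{t+a}-\frac t{t+b}\right)^2,\\
G(a,b)&=2\int_0^1d\xi\,\xi(1-\xi)\ln\left[\xi a+(1-\xi)b\right].
\end{align}
Ref.~\cite{JHL} keeps the scalar loops $\tau$ and $\sigma$. The gauge and Goldstone loops add
\begin{align}
\tau_g&=3\sum_ip_i\left[F(m_Z,m_i)-F(m_W,m_i)-F(m_Z,m_1)+F(m_W,m_1)\right],\nonumber\\
\sigma_g&=\sum_ip_i\left[G_Z(m_i)-G_Z(m_1)\right],\qquad
G_Z(m)=G(m_Z,m)-\int_0^1\frac{4m_Z\,\xi(1-\xi)\,d\xi}{\xi m_Z+(1-\xi)m}\,,
\end{align}
with $m_{W,Z}=M_{W,Z}^2/\Lambda v^2$. The integral in Eq.~(\ref{eq:F}) shows that $\partial_a\partial_bF<0$, and $G_Z$ is increasing. Therefore
\begin{equation}
\label{eq:gauge}
\tau_g\leq0\,,\qquad\sigma_g\geq0\,,
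\end{equation}
and both vanish at alignment. All our results hold with or without these two terms.

The dependence of $\tau$ on the mixing can be isolated exactly. Let $D_i=c-m_i$ and $\psi_i=t/(t+m_i)-t/(t+c)$. By Eq.~(\ref{eq:F}), $\tau$ is the integral of
\[
\sum_ip_i\psi_j\psi_k=\psi_2\psi_3+p_2(\psi_1-\psi_2)\psi_3+p_3(\psi_1-\psi_3)\psi_2\,.
\]
This gives
\begin{equation}
\label{eq:tau}
\tau=D_2D_3\,I+(\epsilon_2D_3+\epsilon_3D_2)\,J\,,
\end{equation}
where
\begin{equation}
I=I(m_2,m_3,c)=\int_0^\infty\frac{t^2\,dt}{(t+m_2)(t+m_3)(t+c)^2}\,,\qquad
J=\int_0^\infty\frac{t^2\,dt}{(t+m_1)(t+m_2)(t+m_3)(t+c)}\,.
\end{equation}
If $M_{H^\pm}=M_{H_2}$, then $\tau=\epsilon_2D_3J\leq0$. This proves, for arbitrary masses and mixing angles, the observation of Ref.~\cite{JHL} that $T>0$ requires $M_{H^\pm}\neq M_{H_2}$.

For $\sigma$ a lower bound is enough. The function $G$ is concave in each argument, so for $a,b\geq m_2$,
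\begin{equation}
\frac{G(a,b)-G(m_1,b)}{a-m_1}\leq\frac{G(a,b)-G(0,b)}a
=\frac2a\int_0^1d\xi\,\xi(1-\xi)\ln\left[1+\frac{\xi a}{(1-\xi)b}\right]\leq\frac5{18m_2}\,.
\end{equation}
The last step holds because the preceding expression decreases in both $a$ and $b$, and equals $5/(18m_2)$ at $a=b=m_2$. It follows that $\sum_ip_iG(m_j,m_k)\geq G(m_2,m_3)-5\epsilon/(18m_2)$. Concavity of the logarithm gives $3G(m_2,m_3)\geq\ln\sqrt{m_2m_3}$, while $3G(c,c)=\ln c$. Hence
\begin{equation}
\label{eq:sigma}
3\sigma\geq\ln\frac{\sqrt{m_2m_3}}c-\frac{5\epsilon}{6m_2}\,.
\end{equation}

\section{Analysis}
\label{sec:analysis}

The potential ${\bf P}_\pm(n)$ gives $(S,T)=(\pm S_*(n),T_*(n))$, where
\begin{align}
T_*&=\frac{\Lambda\,\tau_*}{16\pi^2\alpha}\,,&
\tau_*(n)&=2F(n,n-d)=2n-d-\frac{2n(n-d)}d\ln\frac n{n-d}\,,\nonumber\\
\label{eq:star}
S_*&=\frac{\sigma_*}{4\pi}\,,&\sigma_*(n)&=\frac13\ln\frac n{n-d}\,.
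\end{align}
For a general potential, let $m_{\max}=\max(c,m_3)$ and $m_{\min}=\min(c,m_2)$ refer to the heaviest and the lightest new states, and define
\begin{equation}
\label{eq:n}
n=\max\left(m_{\max},\ m_{\min}+d\right).
\end{equation}
For ${\bf P}_\pm(n)$ this agrees with the label $n$. An upper limit on $n$ bounds both masses at once.

\medskip
\noindent{\bf Theorem.}
{\it Let $4\pi\leq\Lambda\leq16\pi$ and $0\leq\kappa\leq1$. Every 2HDM potential that satisfies UNIT and BFB and has $n\geq1$ obeys}
\begin{equation}
\label{eq:main}
T-\kappa S\ \leq\
\begin{cases}
\Phi_-(n)\equiv T_*(n)+\kappa S_*(n)&\text{if }\ M_{H^\pm}\geq M_{H_2}\,,\\[1mm]
\Phi_+(n)\equiv T_*(n)-\kappa S_*(n)&\text{if }\ M_{H^\pm}\leq M_{H_2}\,.
\end{cases}
\end{equation}
{\it Equality holds for ${\bf P}_-(n)$ and ${\bf P}_+(n)$, respectively, and for no other potential. Both functions $\Phi_\pm$ decrease strictly to zero.}
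\medskip

The condition $n\geq1$ holds whenever the heaviest state lies above $\sqrt\Lambda\,v$, which is $873$ GeV for $\Lambda=4\pi$. The first line covers {\bf 23C} and also the ordering $M_{H_2}\leq M_{H^\pm}\leq M_{H_3}$. The second line covers {\bf C23}.

At alignment, Eq.~(\ref{eq:identity}) with $q=y$ immediately gives $|\lambda_4|\leq x$. The difficulty is that misalignment raises $\lambda_1$, which relaxes this limit, and can also add a positive term to Eq.~(\ref{eq:tau}). We show that the losses forced by Eqs.~(\ref{eq:eta}) and (\ref{eq:beta}) always outweigh these gains.

By Eq.~(\ref{eq:gauge}), it suffices to bound $\tau-\mu\sigma$ by $\phi_\pm=\tau_*\mp\mu\sigma_*$, where
\begin{equation}
0\leq\mu=4\pi\alpha\kappa/\Lambda<1/100\,.
\end{equation}

\medskip
\noindent{\bf Preliminary estimates.}
It is well known that unitarity limits the differences of squared masses; see Refs.~\cite{BDPR,IDM} for the $U(1)$-symmetric and inert models. We need a version that holds with arbitrary mixing. Put $b=\eta_-/6\in[0,1/3]$. Deleting the second row and column of $1-X$ leaves the matrix
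\[
3N\left[{\rm diag}(1/3,\,c+b,\,c+b)-{\cal M}\right]N\,,\qquad N={\rm diag}(1,\sqrt2,\sqrt2)\,.
\]
It is positive semidefinite, so $m_3\leq\max(1/3,c+b)$. Since $m_{\max}\geq n-d>1/3$, we get $m_{\max}\leq c+b$. The condition $X\geq-1$ gives $b_-\geq b-1/3$, and then Eq.~(\ref{eq:interlace}) gives $m_{\min}\geq c+b-1/3$. Because $d<1/3$, we conclude that
\begin{equation}
\label{eq:window}
\frac23\leq\frac{2n}3\leq n-\frac13\leq m_2,\,m_3,\,c\leq n\,.
\end{equation}

The first row of $X$ has norm at most $1$, so $\lambda_1^2+2|\lambda_6|^2\leq1/9$. With Eqs.~(\ref{eq:l6}) and (\ref{eq:window}), this implies
\[
\lambda_1^2+2(\lambda_1-y^2)(2/3-\lambda_1)\leq1/9\,.
\]
The left side increases with $\lambda_1$ in the allowed range $\lambda_1\leq1/3$. At $\lambda_1=1/9$ and $y\leq0.145$ it already exceeds $0.112$. Therefore
\begin{equation}
\label{eq:l1}
\epsilon<\lambda_1<1/9\,.
\end{equation}

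We also need estimates of the loop integrals. First, $J\geq I$ because $c\geq m_1$. The arithmetic-geometric mean inequality, applied to the denominator of $I$, gives $I\geq4/[3(m_2+m_3+2c)]$. Using $t/(t+m_1)\leq1$ and H\"older's inequality gives $J\leq1/[2(m_2m_3c)^{1/3}]$. The ratio of these two bounds is a linear function divided by a concave one, so its maximum on the cube $[2n/3,n]^3$ lies at a vertex. The largest vertex value occurs at $m_2=m_3=2n/3$, $c=n$, and is $(5/4)(9/4)^{1/3}<1.64$. Thus
\begin{equation}
\label{eq:IJ}
I\leq J\leq\tfrac53\,I\,.
\end{equation}
Moreover, $I$ decreases in each argument and is homogeneous of degree $-1$. Hence
\begin{equation}
\label{eq:scale}
I(m_2,m_3,c)\leq\vartheta\,I(m_2',m_3',c')\qquad
\text{if }\ \vartheta m_2\geq m_2'\,,\ \ \vartheta m_3\geq m_3'\,,\ \ \vartheta c\geq c'\,.
\end{equation}
For the extremal potentials,
\begin{equation}
\label{eq:starbounds}
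\tau_*(n)=d^2I(n-d,n-d,n)=d^2I(n,n,n-d)\geq\frac{d^2}{3n}\geq\frac1{48n}\,,\qquad
\sigma_*(n)\leq\frac d{3(n-d)}\leq\frac d{2n}\,.
\end{equation}
Equation~(\ref{eq:scale}) shows that $n\tau_*(n)$ does not increase, so $-\tau_*'\geq d^2/(3n^2)$. Also $0<-\sigma_*'=d/[3n(n-d)]\leq d/(2n^2)$. It follows that both $\phi_\pm$ decrease strictly, and they clearly tend to zero.

\medskip
\noindent{\bf The case $M_{H^\pm}\geq M_{H_2}$.}
Write $m_{2,3}=\bar m\mp h$, where $0\leq h\leq1/6$ by Eq.~(\ref{eq:window}). The mean splitting falls short of $d$ by
\begin{equation}
E=d-(c-\bar m)=\tfrac12\,(x+\lambda_4+\epsilon)\,.
\end{equation}
We first show that $E$ controls both $\epsilon$ and $h$. Take the lower sign in Eq.~(\ref{eq:identity}), with $q=\sqrt{\lambda_1}\in[y,1/3]$. By Eq.~(\ref{eq:coeff}),
\[
-\lambda_4+\frac{\beta_-}2\leq x(q)\leq x+\frac{q-y}3\leq x+\frac\epsilon{3q}\,.
\]
Together with Eqs.~(\ref{eq:l6}), (\ref{eq:beta}) and (\ref{eq:window}), this gives
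\begin{equation}
\label{eq:Ebeta}
E\geq\frac{\beta_-}4-\epsilon\left(\frac1{6q}-\frac12\right),\qquad
\beta_-\geq\epsilon\,\frac{2/3-q^2}{q^2}\geq\frac{5\epsilon}{9q^2}\geq5\epsilon\,.
\end{equation}
Eliminating either $\beta_-$ or $\epsilon$, we find
\[
E\geq\epsilon\left(\frac1{6q^2}-\frac1{6q}+\frac14\right)\geq\frac54\,\epsilon\,,\qquad
E\geq\beta_-\left[\frac14-\frac95\left(\frac q6-\frac{q^2}2\right)\right]\geq\frac9{40}\,\beta_-\,.
\]
Equations~(\ref{eq:interlace}) and (\ref{eq:beta}) give $2h\leq\lambda_5+\epsilon\leq6\beta_-/5$. Also, $c\geq m_2$ implies $E\leq d+h$. In summary,
\begin{equation}
\label{eq:controlminus}
\epsilon\leq\tfrac45E\,,\qquad h\leq\tfrac83E\,,\qquad0\leq E\leq d+h<0.44\,.
\end{equation}
Since $h/m_3=h/(m_2+2h)\leq1/6$, we also have
\begin{equation}
\label{eq:hh}
\ln\frac{\bar m^2}{m_2m_3}\leq\frac{h^2}{m_2m_3}\leq\frac{4E}{9m_2}\leq\frac{2E}3\,.
\end{equation}

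We compare the given potential with ${\bf P}_-(n')$, where $n'=\bar m+d=c+E$. This number is at least as large as $c$, $m_3$ and $m_2+d$, so $n'\geq n$.

Here $D_2\geq0$, $D_2\geq D_3$ and $D_2+D_3=2(d-E)$. Equations~(\ref{eq:tau}), (\ref{eq:IJ}) and (\ref{eq:controlminus}) therefore give
\begin{equation}
\tau\leq D_2\left(D_3+\tfrac53\epsilon\right)I\leq D_2\left(D_3+\tfrac43E\right)I
\leq\left(d-\tfrac13E\right)^2I\,.
\end{equation}
The ratio $(t+\bar m)^2/[(t+m_2)(t+m_3)]$ is largest at $t=0$. Using this fact, and Eq.~(\ref{eq:scale}) with $\vartheta=n'/c\leq1+3E/2$, we get
\[
I\leq e^{2E/3}\,I(\bar m,\bar m,c)\leq e^{13E/6}\,I(\bar m,\bar m,n')\,.
\]
Now $(1-E/3d)^2\leq e^{-2E/3d}$ and $2/(3d)-13/6>0.3$. Hence
\begin{equation}
\tau\leq\tau_*(n')\,e^{-0.3E}\leq\tau_*(n')\left(1-\frac E4\right)\leq\tau_*(n')-\frac E{192\,n'}\,.
\end{equation}

For $\sigma$, we insert Eqs.~(\ref{eq:controlminus}) and (\ref{eq:hh}) into Eq.~(\ref{eq:sigma}). We also use $\ln(c/n')\leq-E/n'$ and $n'=m_2+h+d\leq5m_2/3$. The result is
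\begin{equation}
-3\sigma\leq\ln\frac{n'}{\bar m}-\frac E{n'}+\frac{2E}{9m_2}+\frac{2E}{3m_2}
\leq3\sigma_*(n')+\frac E{2n'}\,.
\end{equation}
The two estimates combine to
\begin{equation}
\label{eq:finalminus}
\tau-\mu\sigma\leq\phi_-(n')-\frac E{n'}\left(\frac1{192}-\frac\mu6\right)\leq\phi_-(n)\,.
\end{equation}
This is the first line of Eq.~(\ref{eq:main}).

\medskip
\noindent{\bf The case $M_{H^\pm}\leq M_{H_2}$.}
Now we define the shortfall by $E=d-\lambda_4/2$, and take the upper sign in Eq.~(\ref{eq:identity}) with $q=y$. The coefficient of $\eta_+$ and the factor $x'(y)/2y$ both decrease with $y$. On the range (\ref{eq:range}), the first is at least $0.49$ and the second is at most $1.9$. Equations~(\ref{eq:l6}), (\ref{eq:eta}) and (\ref{eq:window}) then give
\[
\eta_+\geq9\epsilon\,\frac{2/3-\lambda_1}{1-3\lambda_1}\geq6\epsilon\,,\qquad
2E\geq0.49\,\eta_+-1.9\,\epsilon\geq\frac{\eta_+}6\,.
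\]
Consequently
\begin{equation}
\label{eq:controlplus}
0\leq\eta_+\leq12E\,,\qquad\epsilon\leq2E\,,\qquad\lambda_5\leq4E\,.
\end{equation}
Let $a_i=m_i-c\geq0$ for $i=2,3$, so that $n=c+\max(a_3,d)$. From Eq.~(\ref{eq:interlace}),
\begin{equation}
\label{eq:a}
d-3E\leq a_2\leq a_3\leq d+3E\,,\qquad c\leq n-d\leq c+3E\,.
\end{equation}
Since $J\geq I$, Eq.~(\ref{eq:tau}) gives
\begin{equation}
\label{eq:tauplus}
\tau\leq a_2\,(a_3-\epsilon)\,I\,.
\end{equation}

Suppose first that $a_3\leq\epsilon$. Then $\tau\leq0$, and Eqs.~(\ref{eq:sigma}), (\ref{eq:window}) and (\ref{eq:l1}) give $-\sigma<1/(20n)$. Thus $\tau-\mu\sigma<1/(2000n)$. Equation~(\ref{eq:starbounds}) gives $\phi_+(n)>1/(60n)$, so the bound holds strictly.

Suppose next that $a_3>\epsilon$. The non-negative numbers $a_2$ and $a_3-\epsilon$ have mean $\bar a=\lambda_4/2=d-E>0$. The function $a\mapsto a/(t+c+a)$ is non-negative and concave for $a\geq0$, so
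\[
\frac{a_2}{t+m_2}\,\frac{a_3-\epsilon}{t+m_3}
\leq\frac{a_2}{t+c+a_2}\,\frac{a_3-\epsilon}{t+c+a_3-\epsilon}
\leq\left(\frac{\bar a}{t+c+\bar a}\right)^2.
\]
Equation~(\ref{eq:tauplus}) then gives $\tau\leq\bar a^2I(c+\bar a,c+\bar a,c)$. By Eq.~(\ref{eq:a}) and $c\geq2/3$, the factor $\vartheta=1+6E$ satisfies $\vartheta c\geq n-d$ and $\vartheta(c+\bar a)\geq n$. Put $f=E/d\in[0,1)$ and note that $6d<5/3$. Equation~(\ref{eq:scale}) now gives
\begin{equation}
\tau\leq\tau_*(n)\,(1-f)^2\left(1+\frac{5f}3\right)\leq\tau_*(n)\left(1-\frac f3\right)
\leq\tau_*(n)-\frac E{36\,n}\,.
\end{equation}
For $\sigma$, Eqs.~(\ref{eq:sigma}), (\ref{eq:controlplus}) and (\ref{eq:a}) give
\begin{equation}
3\sigma\geq\ln\left(1+\frac{a_2}{n-d}\right)-\frac{5E}{3m_2}
\geq3\sigma_*(n)-\frac{3E}{n-d}-\frac{5E}{3m_2}\geq3\sigma_*(n)-\frac{7E}n\,.
\end{equation}
Therefore
\begin{equation}
\label{eq:finalplus}
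\tau-\mu\sigma\leq\phi_+(n)-\frac En\left(\frac1{36}-\frac{7\mu}3\right)\leq\phi_+(n)\,.
\end{equation}
This is the second line of Eq.~(\ref{eq:main}).

\medskip
\noindent{\bf Equality.}
We have seen that ${\bf P}_\pm(n)$ satisfy UNIT and BFB and attain the bounds. Conversely, the brackets in Eqs.~(\ref{eq:finalminus}) and (\ref{eq:finalplus}) are positive, so equality requires $E=0$. Then $\epsilon=0$, and $\beta_-=0$ or $\eta_+=0$ according to the case. By Eqs.~(\ref{eq:eta}) and (\ref{eq:beta}), $\lambda_5=\lambda_6=0$. All three non-negative terms in Eq.~(\ref{eq:identity}) must vanish, which fixes $\lambda_2$, $\lambda_3$ and $\lambda_4$ to the values (\ref{eq:Pcouplings}).

It remains to show that $\lambda_7=0$. In the first case, the even part of the polynomial (\ref{eq:poly}) is $(\sqrt{\lambda_1}-\sqrt{\lambda_2}\,t^2)^2/2$. It vanishes at two opposite values of $t$, so the cubic term must vanish for every $\theta$. In the second case, the last two diagonal elements of $1-X$ vanish, which forces $w'=0$. This completes the proof.

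\section{Discussion}
\label{sec:discussion}

Suppose that data require $T-\kappa S\geq W_0$, with $0\leq\kappa\leq1$ and $0<W_0\leq\Phi_\pm(1)$. Let $n_\pm$ solve $\Phi_\pm(n_\pm)=W_0$. The theorem excludes $n>n_\pm$, so the heaviest and the lightest new states obey
\begin{equation}
\label{eq:limits}
M_{\max}\leq v\sqrt{\Lambda\,n_\pm}\,,\qquad M_{\min}\leq v\sqrt{\Lambda\,(n_\pm-d)}\,.
\end{equation}
The potential ${\bf P}_\pm(n_\pm)$ saturates both limits. It therefore also maximizes $M_{H^\pm}$, $M_{H_2}$ and their average $M$. The restriction on $W_0$ is mild, since $T_*(1)\simeq0.285$ for $\Lambda=4\pi$ and $T_*(1)\simeq0.54$ for $\Lambda=8\pi$. For larger $W_0$ the theorem still gives $M_{\max}<\sqrt\Lambda\,v$, but this limit is no longer optimal.

To evaluate the limits, let $\overline M^2=\Lambda v^2(n-d/2)$ be the mean of the two heavy squared masses of ${\bf P}_\pm(n)$. Let ${\cal D}=\Lambda v^2d$ be their difference, and put $\zeta={\cal D}/2\overline M^2$. Then
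\begin{equation}
\label{eq:series}
T_*=\frac{{\cal D}\,\zeta}{24\pi^2\alpha v^2}\left[1+\frac{\zeta^2}5+{\cal O}(\zeta^4)\right],\qquad
S_*=\frac{{\rm artanh}\,\zeta}{6\pi}\,.
\end{equation}
We take $M_{H_1}=125.5$ GeV and $1/(16\pi^2\alpha v^2)=1.337\times10^{-5}\,{\rm GeV}^{-2}$, as in Ref.~\cite{JHL}. For $\Lambda=4\pi$, $8\pi$ and $16\pi$, the extremal coupling is $|Z_4|=\Lambda x=6.762$, $13.23$ and $26.07$. For small $T$, the largest mass scale compatible with a given $T$ is
\begin{equation}
\label{eq:law}
\overline M\simeq\frac{\Lambda v}{8\pi\sqrt{3\alpha T}}\,\frac{(1+y)^2}{2+3y}
=\frac{433\ {\rm GeV}}{\sqrt T}\,,\quad\frac{847\ {\rm GeV}}{\sqrt T}\,,\quad\frac{1668\ {\rm GeV}}{\sqrt T}\,,
\end{equation}
respectively.

The freedom in $\kappa$ allows us to treat a confidence ellipse exactly. Its lower arc is
\begin{equation}
T_{\rm low}(S)=\widehat T_0+\sigma_T\left[\rho_{ST}\,z-\sqrt{(1-\rho_{ST}^2)(R^2-z^2)}\right],\qquad
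z=\frac{S-\widehat S_0}{\sigma_S}\,,
\end{equation}
with $R^2=5.99$ at 95\% CL. Let $n_\pm\geq1$ solve
\begin{equation}
\label{eq:cross}
T_*(n_\pm)=T_{\rm low}\big(\pm S_*(n_\pm)\big)\,,
\end{equation}
and let $\kappa$ be the slope of the arc at that point. The ellipse lies above its tangent, so each of its points has $T-\kappa S\geq\Phi_\pm(n_\pm)$. If $0\leq\kappa\leq1$, the limits (\ref{eq:limits}) apply. They are again optimal, because ${\bf P}_\pm(n_\pm)$ lies on the ellipse.

For the fit (\ref{eq:CDF}) and $\Lambda=4\pi$, the two crossing points are $(S,T)=(-0.0038,0.1293)$ and $(0.0038,0.1321)$, with slopes $0.35$ and $0.39$. Table~\ref{tab:limits} lists the resulting limits, together with those for the other central values considered in Ref.~\cite{JHL}. Our entries follow from Eqs.~(\ref{eq:series}) and (\ref{eq:cross}) by elementary arithmetic. In every row the slope lies between $0.3$ and $0.7$.

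\begin{table}[t]
\caption{\it Optimal 95\% CL limits $(M_{\min},M_{\max})$ in TeV, rounded to two decimals, and the saturating spectra proposed in Ref.~\cite{JHL}. As in that work, $\widehat S_0=0.15\,(\widehat T_0-0.05)/0.22$, and the errors and the correlation are those of Eq.~(\ref{eq:CDF}).}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{cccccc}
&&\multicolumn{2}{c}{$M_{H^\pm}\geq M_{H_2}$}&\multicolumn{2}{c}{$M_{H^\pm}\leq M_{H_2}$}\\
$\Lambda$&$\widehat T_0$&exact&Ref.~\cite{JHL}&exact&Ref.~\cite{JHL}\\\hline
$4\pi$&$0.27$&$(1.16,\,1.25)$&$(1.00,\,1.10)$&$(1.15,\,1.23)$&$(0.80,\,0.90)$\\
$4\pi$&$0.21$&$(1.43,\,1.50)$&$(1.10,\,1.18)$&$(1.40,\,1.47)$&$(1.01,\,1.09)$\\
$4\pi$&$0.15$&$(1.89,\,1.94)$&$(1.64,\,1.70)$&$(1.86,\,1.91)$&$(1.48,\,1.54)$\\
$4\pi$&$0.09$&$(3.28,\,3.31)$&$(2.73,\,2.76)$&$(3.22,\,3.25)$&$(2.60,\,2.63)$\\\hline
$8\pi$&$0.27$&$(2.31,\,2.39)$&--&$(2.29,\,2.38)$&--\\
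$16\pi$&$0.27$&$(4.58,\,4.66)$&--&$(4.56,\,4.65)$&--
\end{tabular}
\end{ruledtabular}
\end{table}

The exact limits exceed all the scan estimates, and they violate the rule (\ref{eq:empirical}) in each row. The two orderings also have nearly the same limit. For $\kappa=0$ their limits coincide, so the small difference in the table comes only from the sign of $S$. The larger difference found in Ref.~\cite{JHL} reflects the sampled range $-6.3\lesssim Z_4\lesssim5.4$, whereas both values $Z_4=\pm6.76$ are allowed. The extremal potentials saturate several constraints at once, which presumably explains why random sampling misses them.

The discrepancy does not depend on admitting boundary points. For example, take
\begin{equation}
Z_1=0.13\,,\quad Z_2=1.7\,,\quad Z_3=-0.9\,,\quad Z_4=6.7\,,\quad Z_{5,6,7}=0\,,\quad
M_{H^\pm}=1120\ {\rm GeV}\,.
\end{equation}
This point satisfies BFB and UNIT with $\Lambda=4\pi$ strictly, and $(S,T)=(0.004,0.136)$ lies inside the ellipse of Eq.~(\ref{eq:CDF}). Its heavy neutral states have mass $1207$ GeV, about $300$ GeV above the earlier {\bf C23} estimate.

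The theorem also gives the largest shift of the $W$ mass. Neglecting $U$, one has~\cite{PT}
\begin{equation}
\Delta M_W=\frac{\alpha\,c_W^2M_W}{2(c_W^2-s_W^2)}\left(T-\frac S{2c_W^2}\right)
\simeq0.45\ {\rm GeV}\times(T-0.65\,S)\,.
\end{equation}
At fixed $n\geq1$ the maximum is reached by ${\bf P}_-(n)$. It is about $86\ {\rm MeV}\times({\rm TeV}/\overline M)^2$ for $\Lambda=4\pi$ and $325\ {\rm MeV}\times({\rm TeV}/\overline M)^2$ for $\Lambda=8\pi$. An established shift of at least $+10$ MeV would thus require $\overline M\lesssim2.9$ TeV or $5.7$ TeV, respectively. The present average is compatible with no shift and implies no upper limit.

These results are exact within the framework of Ref.~\cite{JHL}, which uses tree-level masses and constraints and one-loop oblique parameters. The extremal couplings lie at the unitarity limit, where two-loop corrections~\cite{HH} may be sizable, and we have not included them. The Yukawa sector plays no role. Additional requirements, such as flavor data or the cutoff condition of Ref.~\cite{LCKLS}, leave our limits valid but may lower the attainable masses.

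\section{Conclusions}
\label{sec:conclusions}

We have found the largest heavy Higgs masses that are compatible with a positive shift of the oblique parameters in the general CP-violating 2HDM. Our results are the following.
\begin{enumerate}
\item For $4\pi\leq\Lambda\leq16\pi$, $0\leq\kappa\leq1$ and a heaviest mass above $\sqrt\Lambda\,v$, the maximum of $T-\kappa S$ is given by Eqs.~(\ref{eq:star}) and (\ref{eq:main}).
\item For each ordering of $M_{H^\pm}$ and $M_{H_2}$, the maximum is reached only by the corresponding potential in Eq.~(\ref{eq:P}). Any misalignment, CP violation or splitting between $H_2$ and $H_3$ gives a strictly smaller value.
\item The mass limits (\ref{eq:limits}) are optimal. They scale as $T^{-1/2}$ for small $T$ and replace the empirical rule (\ref{eq:empirical}), which allowed points violate.
\item For the CDF-based fit and $\Lambda=4\pi$, the saturating spectra are
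\begin{align*}
{\bf 23C}:&\quad M_{H_2}=M_{H_3}\simeq1.16\ {\rm TeV}\,,\quad M_{H^\pm}\simeq1.25\ {\rm TeV}\,;\\
{\bf C23}:&\quad M_{H^\pm}\simeq1.15\ {\rm TeV}\,,\quad M_{H_2}=M_{H_3}\simeq1.23\ {\rm TeV}\,.
\end{align*}
With the condition $|\real\,a_0|\leq1/2$, the limit on the heaviest state becomes $2.39$ TeV.
\end{enumerate}

\end{document}
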